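\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Green operator and nodal solutions]{The Green operator and nodal solutions of the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq 3$ with negative Yamabe invariant. We give a short proof of El Sayed's theorem on nodal solutions of $L_gw=\ep|w|^{N-2}w$, where $\ep$ is the sign of the second eigenvalue of the Yamabe operator $L_g$. A single maximization problem for the Green operator handles $\ep=+1$ and $\ep=-1$. The strict inequality needed for $\ep=+1$ follows from Aubin's by the Cauchy--Schwarz inequality.
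\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemannian manifold without boundary, of dimension $n\geq3$. We write $S_g$ for its scalar curvature and $\Delta_g$ for its non-negative Laplacian, and we put $c_n=\frac{4(n-1)}{n-2}$ and $N=\frac{2n}{n-2}$. The \emph{Yamabe operator} $L_g=c_n\Delta_g+S_g$ has eigenvalues
$$\la_1(g)<\la_2(g)\leq\la_3(g)\leq\cdots\to+\infty .$$
We are interested in \emph{nodal}, that is sign-changing, solutions of
\begin{equation}\label{yamabe}
L_gw=\ep|w|^{N-2}w,\qquad \ep\in\{-1,0,1\}.
\end{equation}

Ammann and Humbert \cite{AH} related such solutions to $\la_2(g)$ when $\la_1(g)\geq0$. El Sayed \cite{ES} treated the case $\la_1(g)<0$ and obtained a nodal solution with $\ep=\operatorname{sign}\la_2(g)$, assuming, if $\la_2(g)>0$, that $n\geq6$ and that $g$ is not locally conformally flat. This is Theorem \ref{main} below. The proof in \cite{ES} uses one method for each non-zero sign. For $\la_2>0$ it minimizes $\la_2$ over possibly degenerate conformal metrics, identifies the optimal conformal factor with the modulus of an eigenfunction, and estimates the interaction of a concentrating test function with a solution of the Yamabe problem. For $\la_2<0$ it minimizes a second-order functional under nonlinear constraints. Gursky and P\'erez-Ayala \cite{GP} later studied the maximization of $\la_2$ when it is negative. Humbert, Petrides and Premoselli \cite{HPP} developed an existence theory for extremal generalized eigenvalues of the GJMS operators, from which Theorem \ref{main} also follows.

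Our proof maximizes $\ep\int_M f\,L_g^{-1}f\,dv_g$ on the unit ball of $L^{2n/(n+2)}$. One compactness argument then serves for both signs (Paragraph \ref{existence}). When $\ep=+1$ it requires a strict inequality, which we deduce from Aubin's by applying the Cauchy--Schwarz inequality on a suitable hyperplane (Paragraph \ref{positive}). We need no degenerate metrics, no interaction estimates, no critical point theory, and not the solution of the Yamabe problem. Besides linear elliptic theory, we quote only the three classical results of Paragraph \ref{classical}, on which \cite{ES} also relies.

Several ingredients come from earlier work. The functional and its subcritical approximation are the scalar analogues of those of Ammann \cite{Am} for the Dirac operator, which build on Lott \cite{Lo}. Related dual formulations appear in Ambrosetti--Struwe \cite{AS} and Hang--Yang \cite{HY}. For $\ep=-1$, the substitution $f=L_gu$ turns our quotient into the reciprocal of the functional of \cite[Section 5]{ES}, and the comparison with a second eigenfunction in Section \ref{negative} is taken from there. Cutting off eigenfunctions to separate them from a test function is a device of Gazzola and Ruf \cite{GR}, and the same cut-off serves another purpose in \cite[Proposition 2.1]{ES}. What we add is the common treatment of the two signs and the proof of Proposition \ref{strict}.

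\section{Eigenvalues and the Green operator}

We write $\|\cdot\|_r$ for the norm of $L^r(M)$, and we set $H=H_1^2(M)$,
$$\pair fh=\int_Mfh\,dv_g,\qquad Q(u,v)=\int_M\big(c_n\,g(\nabla u,\nabla v)+S_guv\big)\,dv_g,\qquad Q(u)=Q(u,u).$$
The exponent conjugate to $N$ is $p=\frac{2n}{n+2}$. We fix a positive first eigenfunction $\varphi_1$ of $L_g$. The Yamabe invariant is
$$\mu(M,g)=\inf_{u\in H\setminus\{0\}}\frac{Q(u)}{\|u\|_N^2},$$
and $\mu(\mS^n)$ denotes its value for the round sphere.

\subsection{Conformal metrics}\label{conformal}
Let $u$ be smooth and positive, and let $\widetilde g=u^{N-2}g$. The numbers $\la_i(\widetilde g)$ are the eigenvalues of the problem $L_g\psi=\la u^{N-2}\psi$. The first one is simple and is the only one with a positive eigenfunction. By the min-max principle,
\begin{equation}\label{index}
\la_i(\widetilde g)<0\iff Q\text{ is negative definite on some $i$-dimensional subspace of }H.
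\end{equation}
The right-hand side does not involve $u$. For $i=1$ it says that $\mu(M,g)<0$.

\subsection{The Green operator}
The space $\ker L_g$ is finite-dimensional and consists of smooth functions. Let
$$X=\{f\in L^p(M):\ \pair fh=0\text{ for all }h\in\ker L_g\}.$$
Since $H\subset L^N(M)$, every $f\in X$ defines a continuous linear form on $H$. By the Fredholm alternative, there is a unique $Gf\in H$, orthogonal to $\ker L_g$ in $L^2(M)$, such that
$$Q(Gf,v)=\pair fv\qquad\text{for all }v\in H.$$
The operator $G:X\to H$ is bounded, and $\pair f{Gh}=Q(Gf,Gh)$ is symmetric in $f$ and $h$. If $\psi$ is smooth and $f=L_g\psi$, then $f\in X$ and $Gf-\psi\in\ker L_g$, so
\begin{equation}\label{green}
\pair f{Gf}=Q(\psi).
\end{equation}

\subsection{Three classical results}\label{classical}
\leavevmode

\smallskip\noindent
\textbf{(A) Sobolev inequality} (Aubin \cite{Au1}; see \cite[Theorem 2.3]{LP}). \emph{For each $A>1/\mu(\mS^n)$ there is $B>0$ such that $\|u\|_N^2\leq A\,Q(u)+B\|u\|_2^2$ for all $u\in H$.}

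\smallskip\noindent
\textbf{(B) Test functions} (Aubin \cite{Au2}; see the proof of \cite[Theorem B]{LP}). \emph{Suppose that $n\geq6$ and that the Weyl tensor does not vanish at $x_0$. Then every ball centered at $x_0$ contains the support of a smooth function $u$ with $\|u\|_N=1$ and $Q(u)<\mu(\mS^n)$.}

\smallskip\noindent
\textbf{(C) Regularity} (Trudinger \cite{Tr}, Brezis--Kato \cite{BK}). \emph{If $w\in H$ is a weak solution of $\Delta_gw=Vw$ with $V\in L^{n/2}(M)$, then $w\in L^r(M)$ for all $r<\infty$.}

\smallskip
Let $w\in H$ solve $L_gw=\kappa|w|^{N-2}w$ weakly, with $\kappa$ constant. Since $|w|^{N-2}\in L^{n/2}(M)$, (C) and the $L^r$ estimates give $w\in C^s(M)$ for all $s<2$. For non-integer $s\in(1,N-1)$, the map $t\mapsto|t|^{N-2}t$ is locally of class $C^s$. Hence $w\in C^s$ implies $|w|^{N-2}w\in C^s$, and then $w\in C^{s+2}$ by Schauder theory. Iterating, we obtain
\begin{equation}\label{reg}
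w\in C^{3,\alpha}(M)\qquad\text{for all }\alpha<N-2,
\end{equation}
where $C^{3,\alpha}$ means $C^{3+\alpha}$ if $\alpha\geq1$. The same iteration shows that $w$ is smooth if it has no zero.

\section{Nodal solutions of the Yamabe equation}

We can now state the result precisely.

\begin{thm}[El Sayed {\cite[Theorem 4.1]{ES}}]\label{main}
Assume that $\mu(M,g)<0$, and let $\ep\in\{-1,0,1\}$ be the sign of $\la_2=\la_2(g)$. If $\la_2>0$, assume also that $n\geq6$ and that $(M,g)$ is not locally conformally flat. Then the equation
$$L_gw=\ep|w|^{N-2}w$$
has a sign-changing solution $w$, and $w\in C^{3,\alpha}(M)$ for all $\alpha<N-2$.
\end{thm}

By \eqref{reg}, it is enough to find a nodal weak solution in $H$. The equation may carry any positive constant factor on its right-hand side, because multiplying $w$ by a constant removes it. In particular we may rescale $g$, and from now on we assume that $\operatorname{vol}(M,g)=1$. The norms $\|\cdot\|_r$ are then non-decreasing in $r$. Note also that $\la_1(g)<0$, by \eqref{index}.

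\subsection{The case $\la_2=0$}
A second eigenfunction solves $L_gw=0$. It changes sign because it is orthogonal to $\varphi_1>0$.

\subsection{One maximization problem for both signs}\label{existence}
For the rest of the paper, $\ep=\pm1$ and
$$\La=\sup\big\{\ep\pair f{Gf}:\ f\in X,\ \|f\|_p\leq1\big\}.$$
This number is finite because $G$ is bounded.

\begin{prop}\label{exist}
If $\La>0$ and $\ep/\La<\mu(\mS^n)$, there is $w\in H$ such that
\begin{equation}\label{limit}
L_gw=\frac{\ep}{\La}\,|w|^{N-2}w,\qquad 0<\|w\|_N\leq1 .
\end{equation}
\end{prop}

\subsubsection{Proof of Proposition \ref{exist}}
For $2<q<N$, let $q'=\frac q{q-1}>p$ and $X_q=X\cap L^{q'}(M)$, and put
$$m_q=\sup\big\{\ep\pair f{Gf}:\ f\in X_q,\ \|f\|_{q'}\leq1\big\}\leq\La .$$
Smooth functions are dense in $X$: approximate in $L^p$, then subtract the projection on $\ker L_g$. For smooth $f$ we have $\|f\|_{q'}\to\|f\|_p$ as $q\to N$. Hence $m_q\to\La$, and we consider only $q$ so close to $N$ that $m_q\geq\La/2$.

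\smallskip\noindent\emph{The subcritical equation.}
By Rellich's theorem, $G:X_q\to L^q(M)$ is compact. Thus $\pair f{Gf}$ is weakly continuous on the unit ball of $X_q$, and $m_q$ is attained at some $f_q$ with $\|f_q\|_{q'}=1$. Define $w_q\in L^q(M)$ by $f_q=|w_q|^{q-2}w_q$. The function $f\mapsto\ep\pair f{Gf}-m_q\|f\|_{q'}^2$ is non-positive on $X_q$ and vanishes at $f_q$. Differentiating at $f_q$ gives
$$\pair h{\ep Gf_q-m_qw_q}=0\qquad\text{for all }h\in X_q.$$
Since $X_q$ is the annihilator of the finite-dimensional space $\ker L_g$, this means that $\ep Gf_q-m_qw_q\in\ker L_g$. Therefore $w_q\in H$ and
\begin{equation}\label{sub}
L_gw_q=\frac\ep{m_q}\,|w_q|^{q-2}w_q,\qquad\|w_q\|_q=1,\qquad Q(w_q)=\frac\ep{m_q}.
\end{equation}

\smallskip\noindent\emph{The limit $q\to N$.}
Since $\|w_q\|_2\leq1$ and $Q(w_q)\leq2/\La$, the $w_q$ are bounded in $H$. Along a sequence $q\to N$ they converge to some $w$ weakly in $H$, strongly in $L^2(M)$ and almost everywhere. Fatou's lemma gives $\|w\|_N\leq1$. The $f_q$ are bounded in $L^p(M)$ and tend to $|w|^{N-2}w$ almost everywhere, hence also weakly in $L^p(M)$. Passing to the limit in \eqref{sub} gives the equation in \eqref{limit}.

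It remains to see that $w\neq0$. Since $\ep/\La<\mu(\mS^n)$, we can choose $A>1/\mu(\mS^n)$ with $A\ep/\La<1$. By (A) and \eqref{sub},
$$1=\|w_q\|_q^2\leq\|w_q\|_N^2\leq\frac{A\ep}{m_q}+B\|w_q\|_2^2 .$$
In the limit, $B\|w\|_2^2\geq1-A\ep/\La>0$. \qed

\subsection{The case $\la_2>0$}\label{positive}
Here $\ep=+1$, and the hypothesis of Proposition \ref{exist} is supplied by the following statement.

\begin{prop}\label{strict}
Suppose that $\la_1(g)<0<\la_2(g)$, that $n\geq6$ and that $(M,g)$ is not locally conformally flat. Then $\La>1/\mu(\mS^n)$.
\end{prop}

Granting this, let $w$ satisfy \eqref{limit}. Testing the equation against $\varphi_1$ gives
$$\la_1(g)\int_Mw\,\varphi_1\,dv_g=\frac1\La\int_M|w|^{N-2}w\,\varphi_1\,dv_g .$$
If $w$ did not change sign, the two sides would be non-zero and of opposite signs. So $w$ is nodal, and Theorem \ref{main} follows in this case.

\subsubsection{Proof of Proposition \ref{strict}}
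Choose a point $x_0$ where the Weyl tensor is not zero. Let $\eta_r:M\to[0,1]$ be smooth, equal to $0$ on $B_r(x_0)$ and to $1$ outside $B_{2r}(x_0)$, with $|\nabla\eta_r|\leq2/r$. Since $\|\nabla\eta_r\|_2^2=O(r^{n-2})$, we have $\eta_r\varphi_1\to\varphi_1$ in $H$ as $r\to0$. We can therefore fix $r$ such that $\varphi=\eta_r\varphi_1$ satisfies $Q(\varphi)<0$.

The form $Q$ is non-negative on the hyperplane
$$P=\{v\in H:\ Q(v,\varphi)=0\}.$$
Indeed, if $v\in P$ and $Q(v)<0$, then $Q$ is negative definite on the plane spanned by $v$ and $\varphi$. By \eqref{index}, this contradicts $\la_2(g)>0$.

Let $u$ be given by (B), with support in $B_r(x_0)$, and let $f=|u|^{N-2}u$. Then $\|f\|_p=1$ and $\pair fu=1$, and $f\in X$ because $\ker L_g=\{0\}$. As $\varphi$ vanishes on $B_r(x_0)$,
$$Q(u,\varphi)=0\qquad\text{and}\qquad Q(Gf,\varphi)=\pair f\varphi=0 .$$
Thus $u$ and $Gf$ both lie in $P$. The Cauchy--Schwarz inequality for $Q$ on $P$ yields
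$$1=\pair fu^2=Q(Gf,u)^2\leq Q(Gf)\,Q(u)=\pair f{Gf}\,Q(u)\leq\La\,Q(u).$$
Since $0\leq Q(u)<\mu(\mS^n)$, we conclude that $\La>1/\mu(\mS^n)$. \qed

\section{The case $\la_2<0$}\label{negative}

Here $\ep=-1$. Applying \eqref{green} with $\psi=\varphi_1$ shows that $\La>0$. The condition $\ep/\La<\mu(\mS^n)$ is automatic, so Proposition \ref{exist} provides a solution of \eqref{limit}. The next statement finishes the proof of Theorem \ref{main}.

\begin{prop}\label{nodal}
If $\la_2(g)<0$, every $w\in H$ satisfying \eqref{limit} changes sign.
\end{prop}

\subsection{Proof of Proposition \ref{nodal}}
Suppose not. Replacing $w$ by $-w$ if necessary, we have $w\geq0$. By \eqref{reg} and the strong maximum principle, $w$ is positive, hence smooth. Put $\rho=w^{N-2}$ and $\widetilde g=\rho g$. Equation \eqref{limit} says that $w$ is a positive eigenfunction of the problem $L_g\psi=\la\rho\psi$, with eigenvalue $-1/\La$. By Paragraph \ref{conformal}, the number $\tau=\la_2(\widetilde g)$ therefore satisfies
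\begin{equation}\label{gap}
-1/\La=\la_1(\widetilde g)<\tau<0 .
\end{equation}
Choose $\psi$ with $L_g\psi=\tau\rho\psi$ and $\int_M\rho\psi^2\,dv_g=1$, and let $f=\rho\psi=L_g(\psi/\tau)$. Then $f\in X$, and \eqref{green} gives $\pair f{Gf}=Q(\psi)/\tau^2=1/\tau$. Since $\frac1p=\frac12+\frac1n$ and $\rho^{n/2}=w^N$, H\"older's inequality gives
$$\|f\|_p\leq\|\rho^{1/2}\psi\|_2\,\|\rho^{1/2}\|_n=\|w\|_N^{N/n}\leq1 .$$
By the definition of $\La$, it follows that $\La\geq-1/\tau$, that is, $\tau\leq-1/\La$. This contradicts \eqref{gap}. \qed

\end{document}
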